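\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\centerline{\Large\bf A SHORT CONSTRUCTION OF}
\bigskip
\centerline{\Large\bf CONTACT LEFSCHETZ PENCILS}

\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc Abstract}
{\small We give a short, self-contained proof of Presas's theorem that a closed
exact contact manifold has a Lefschetz pencil with contact fibres in any
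prescribed integral class. The pencil comes from a random sum of truncated
Gaussians. A dimension count and the Lov\'asz local lemma replace the effective
Sard theorem and Donaldson's iteration. For non-exact manifolds we show that the
statement must be twisted by complex conjugation, and we prove it in that form.}

\vskip 1cm

\section{Introduction.}\label{intro}

Donaldson used approximately holomorphic sections to construct symplectic
submanifolds \cite{Do96} and Lefschetz pencils \cite{Do99}. Ibort, Mart\'{\i}nez
Torres and Presas brought the first construction to contact manifolds
\cite{IMP00}, and Presas did the same for the second \cite{Pr02}. Pencils were
later obtained on $2$-calibrated manifolds \cite{IM04,Ma09}, where Mohsen's
relative transversality theory \cite{Mo19} offers another route.

These arguments reach transversality in two stages. First, an effective Sard
theorem shows that a perturbation of size $\delta$ gives transversality
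$\delta(\log\delta^{-1})^{-p}$ on a unit ball. Its proof passes through
holomorphic and polynomial approximation and through bounds for algebraic sets.
Second, an iteration which depends on this almost linear rate deals with all the
balls. In \cite{Pr02} the perturbation must also vary in the Reeb direction,
along a path of controlled length and curvature. The simplest form of the method
that we know is Auroux's \cite{Au02}, written for symplectic manifolds. It
removes the real algebraic geometry, but keeps the two approximations, a volume
estimate for tubes around complex hypersurfaces, and the iteration. The proof
given here needs none of these.

We recall the definitions of \cite{Pr02}. Let $(C,D)$ be a closed contact
manifold of dimension $2n+1\geq3$. It is \emph{exact} if $D=\ker\theta$ for a
global form $\theta$. In that case we fix $\theta$, write $R$ for its Reeb field
and orient $C$ by $\theta\wedge d\theta^n$. Coordinates $(z,t)\in\C^n\times\R$
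centred at $x$ are \emph{compatible} if they identify $D_x$ with
$\C^n\times\{0\}$ and $d\theta|_{D_x}$ with a positive $(1,1)$-form (for a local
contact form $\theta$, if $C$ is not exact). They are \emph{oriented} if in
addition $dt(R)>0$ at $x$.

\begin{definition}\label{pencil}
An (oriented) contact pencil on $C$ is given by a contact submanifold $A$ of
codimension $4$, a finite union $\Delta\subset C-A$ of disjoint circles
transverse to $D$, and a smooth map $f:C-A\to\CP^1$, such that:
\begin{enumerate}
\item $f$ is a submersion outside $\Delta$, and $f|_\Delta$ is an immersion
whose only multiple points are transverse double points;
\item each point of $A$ is the centre of (oriented) compatible coordinates with
$A=\{z_1=z_2=0\}$ and $f=z_1/z_2$;
\item each point of $\Delta$ is the centre of (oriented) compatible coordinates
with $f=\varphi(t)+z_1^2+\dots+z_n^2$ and $\varphi'(0)\neq0$.
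\end{enumerate}
\end{definition}

The \emph{fibres} are the closures $f^{-1}(c)\cup A$ of the level sets. We say
that they are contact if each of them is a contact submanifold at all its points
outside $\Delta$. The main result is the following.

\begin{theorem}[Presas]\label{main}
Let $(C,\theta)$ be a closed exact contact manifold and let
$\alpha\in H_{2n-1}(C;\Z)$. Then $C$ has an oriented contact pencil whose fibres
are contact and represent $\alpha$.
\end{theorem}

Theorem 1.2 of \cite{Pr02} (we refer to the arXiv text of July 2000) also
asserts that non-exact manifolds have pencils with contact fibres. That clause
is false as written: Proposition \ref{obstruction} shows that such a pencil
forces $C$ to be exact. The double cover argument proposed there leads instead
to the next statement, which we also prove. Let $\hat C\to C$ be the double
cover formed by the coorientations of $D$, let $\iota$ be its involution, and
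let $\Z_D$ be the associated twisted integer coefficients on $C$.

\begin{theorem}\label{twisted}
Let $(C,D)$ be a closed contact manifold and let $\beta\in H^2(C;\Z_D)$. Then
$\hat C$ has an oriented contact pencil, with contact fibres dual to the
pull-back of $\beta$, such that $A$ and $\Delta$ are $\iota$-invariant and
$f\circ\iota=\bar f$.
\end{theorem}

The idea is as follows. In the usual metric rescaled by $k$, we cut off the
Gaussian peak sections at radius $\log k$ and add them with independent random
coefficients. Each degeneracy that the pencil must avoid is a system with one
more real equation than unknowns. So, up to a power of $\log k$, the probability
of coming $\eta$-close to a degeneracy on a given unit ball is at most $\eta$.
The number of balls that interact with a given one is also at most a power of
$\log k$. The local lemma then gives transversality $\eta=(\log k)^{-N}$
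everywhere at once. This is weaker than Donaldson's uniform bound, but it only
has to beat an antiholomorphic error of order $k^{-1/2}$, and nothing is lost in
the theorem.

Several ingredients are borrowed. The peak sections and the criterion
$|\db s|<|\partial s|$ come from \cite{Do96,IMP00}. The plan of correcting the
map near $A$ and $\Delta$ is that of \cite{Do99,Pr02}. The reduction of
transversality to the avoidance of a set of large codimension in a jet space is
due to Auroux \cite{Au01,Au02}, who also parametrizes that set by auxiliary
variables. Random almost holomorphic sections were studied by Shiffman and
Zelditch \cite{SZ00}. The local lemma is due to Erd\H{o}s and Lov\'asz
\cite{EL75}, and we include its short proof. Our contribution is to apply it to
logarithmically truncated sections, which makes the most elementary form of
Sard's lemma sufficient.

Section \ref{prelim} fixes the notation and states the transversality theorem,
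from which Theorem \ref{main} is deduced in Section \ref{proof}. Section
\ref{trans} reduces the transversality theorem to an estimate on one ball,
proved in Section \ref{local}. Section \ref{nonexact} treats non-exact
manifolds.

\section{Definitions and results.}\label{prelim}

Until Section \ref{nonexact} the manifold is exact. The integer $k$ is always
taken large enough, and we put
$$ \eps=k^{-1/2},\qquad r=\log k. $$
We fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$.

\subsection{Basic concepts.}
Choose a complex structure $J$ on $D$ compatible with $d\theta$. Let $g$ be the
metric that equals $d\theta(\cdot,J\cdot)$ on $D$ and has $R$ as a unit normal
to $D$. All norms, adjoints, distances and closed balls $B(p,a)$ refer to
$g_k=kg$, and linear maps carry the operator norm. On $TC=D\oplus\R R$ we fix,
independently of $k$, the sum of a unitary connection on $D$ and the trivial
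connection. Geodesics and $\exp$ refer to this connection. By scaling, its
torsion has norm at most a constant times $\eps$.

Let $S$ be a Hermitian line bundle with $c_1(S)$ dual to $\alpha$, and let
$\nabla^S$ be a unitary connection on it. We give $S$ the connection
$$ \nabla=\nabla^S-ik\theta. $$
The restriction of a covariant derivative to $D$ splits into its complex linear
and antilinear parts, $\nabla_Du=\partial u+\db u$. Thus
$\partial^2u=\partial(\partial u)$ is a complex bilinear form on $D$.

A submanifold is contact when it is transverse to $D$ and its tangent spaces
meet $D$ in symplectic subspaces. We shall check this with the following lemma.

\begin{lemma}\label{linear}
Let $L:D_x\to\C^m$ be real linear, with $LJL^*=iH$ for a positive definite
Hermitian $H$. Then $L$ is onto, $\ker L$ is symplectic, and $L$ identifies the
restriction of $d\theta$ to the symplectic orthogonal of $\ker L$ with a
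positive $(1,1)$-form. For $m=1$ the hypothesis holds whenever the linear and
antilinear parts of $L$ satisfy $|L''|<|L'|$.
\end{lemma}

\begin{proof}
The map $T=JL^*(iH)^{-1}$ is a right inverse of $L$, and
$$ k\,d\theta(Tw,u)=\langle JTw,u\rangle=\langle iH^{-1}w,Lu\rangle $$
for the real inner products. Hence $D_x=\ker L\oplus\operatorname{im}T$ is a
$d\theta$-orthogonal splitting, and
$k\,d\theta(Tw,Tw')=\langle iH^{-1}w,w'\rangle$ is positive of type $(1,1)$.
If $m=1$, the map $LJL^*=i(L'-L'')(L'+L'')^*$ is skew on $\R^2$. It therefore
equals its complex linear part, which is $i(|L'|^2-|L''|^2)$.
\end{proof}

\subsection{Approximately holomorphic geometry.}
Powers of $\log k$ play the role of constants. We write $a\lesssim b$ if
$a\leq r^Nb$ for all $k\geq k_0$, where $N$ and $k_0$ do not depend on the
points, vectors or coefficients under consideration. The symbol $\tO(b)$ stands
for a quantity of norm $\lesssim b$. If $a\lesssim k^{-c}$ with $c>0$, and
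$b\gtrsim1$, then $a/b\to0$.

\begin{definition}
A sequence of functions, sections or tensors $u$, indexed by $k$, is
\emph{moderate} if $|\nabla^ju|\lesssim1$ for each $j\geq0$. It is
\emph{negligible} if $u/\eps$ is moderate. It is \emph{approximately
holomorphic} if $u$ is moderate and $\db u$ is negligible.
\end{definition}

By the Leibniz rule, products of moderate objects are moderate, and they are
negligible if one factor is. The inverse of a moderate $u$ is moderate wherever
$|u^{-1}|\lesssim1$. The inverse function theorem reads as follows.

\begin{lemma}\label{ift}
Let $\psi$ be a moderate map to $\R^m$, defined on a ball of radius $\gtrsim1$
about $0\in\R^m$, with $|d\psi(0)^{-1}|\lesssim1$. On a concentric ball of some
radius $a\gtrsim1$ it is an embedding with moderate inverse. For $a'\leq a$, the
image of the ball of radius $a'$ contains a ball of radius $\gtrsim a'$ about
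$\psi(0)$.
\end{lemma}

\begin{proof}
The bound on second derivatives gives $|d\psi(0)^{-1}d\psi-1|\leq1/2$ on a ball
of radius $\gtrsim1$. Apply the contraction principle and the chain rule.
\end{proof}

Every $p\in C$ is the centre of a Darboux chart in which
$\theta=dt+\frac12\sum(x_jdy_j-y_jdx_j)$ and $J_p$ is standard, and over which
$S$ has a unitary frame $e$. These data can be chosen with size and derivative
bounds independent of $p$: take finitely many Darboux charts, and compose them
with Heisenberg translations and linear symplectic maps from compact sets. Now
multiply the coordinates by $k^{1/2}$, so that
$k\theta=k^{1/2}dt+\frac12\sum(x_jdy_j-y_jdx_j)$, and use the frame
$\exp(ik^{1/2}t)\,e$. We call this the \emph{rescaled chart} at $p$.

A fixed smooth function, read in this chart, differs negligibly from its value
at $p$ on the ball $|(z,t)|\leq2r$. A fixed $1$-form is negligible there. So on
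this ball all our data differ by negligible terms from the \emph{flat model}. In
that model $D=\C^n\times\{0\}$, the metric, $J$ and the connection on $TC$ are
standard, and on $S$
$$ \nabla=d+\tfrac14\sum(z_j\,d\bar z_j-\bar z_j\,dz_j). $$
In particular, moderateness can be tested with partial derivatives in the chart.
When needed, we identify $D$ with $\C^n$ by a unitary frame that differs
negligibly from the standard one.

Let $\cP$ be the space of complex polynomials of degree at most $2$ on $\C^n$,
with a fixed Hermitian norm. For $P\in\cP$ define a section of $S$, in the
rescaled chart at $p$, by
$$ \sigma_p(P)=\chi\big(|(z,t)|/r\big)\,P(z)\,e^{-(|z|^2+t^2)/4}. $$

\begin{lemma}\label{peak}
The sections $\sigma_p(P)$ are supported in $B(p,3r)$. They are approximately
holomorphic, uniformly in $p\in C$ and $|P|\leq1$.
\end{lemma}

\begin{proof}
The support and the moderateness are read from the formula. In the flat model
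$\db$ annihilates $P(z)e^{-(|z|^2+t^2)/4}$. Terms containing a derivative of
$\chi$ occur only where the Gaussian is at most $e^{-r^2/4}\leq\eps$, so they
are negligible. So are the terms coming from the difference with the flat model.
\end{proof}

\subsection{Transversality results.}
For a section $s=(s_0,s_1)$ of $S\oplus S$ and a unit vector $\lambda\in\C^2$,
put $s^\lambda=\lambda_0s_0+\lambda_1s_1$.

\begin{definition}
The section $s$ is \emph{$\eta$-generic} at $x$ if, for all unit vectors
$\lambda\in\C^2$ and $v\in D_x$, the following inequalities hold at $x$:
\begin{align}
|s_0|+|\partial s_0|&\geq\eta, \tag{T0}\\
|s|+|\partial s^\lambda|&\geq\eta, \tag{T1}\\
|s^\lambda|+|\partial s^\lambda|+|\partial^2s^\lambda(v,\cdot)|&\geq\eta. \tag{T2}
\end{align}
\end{definition}

These express that the fibre at infinity is smooth, that no fibre is singular at
a base point, and that no fibre has a degenerate singularity.

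\begin{theorem}\label{generic}
There are approximately holomorphic sections $s$ of $S\oplus S$ which are
$\eta$-generic at every point of $C$, with $\eta\gtrsim1$.
\end{theorem}

The conclusion survives any negligible change of $s$, with $\eta/2$ in place of
$\eta$.

\section{Proof of the main result.}\label{proof}

Take $s$ and $\eta$ from Theorem \ref{generic}, and let $A=\{s=0\}$. We make one
correction near $A$ and one near the critical points of $s_1/s_0$.

\subsection{The base locus.}
On $\{|s|<\eta/2\}$, condition (T1) says that the Hermitian endomorphism
$H=\partial s\,(\partial s)^*$ of $S\oplus S$ is at least $\eta^2/4$. (For $n=1$
this set is therefore empty.) The real skew endomorphism
$\Pi=\nabla_Ds\,J\,(\nabla_Ds)^*$ differs negligibly from $iH$. Hence
$X=iH\Pi^{-1}$ differs negligibly from the identity, and so does its square root
$M$, defined by the binomial series. From $X\Pi=iH=\Pi X^*$ we get
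$M\Pi=\Pi M^*$, and thus
$$ M\Pi M^*=M^2\Pi=iH. $$
Replace $s$ by
$$ s+\chi\big(16|s|^2/\eta^2\big)\,(M-1)s. $$
This change is negligible, so (T0)--(T2) still hold after halving $\eta$. It
does not alter $A$, and along $A$ it composes $\nabla s$ with $M$. So now
$L=\nabla_Ds(a)$ satisfies the hypothesis of Lemma \ref{linear} at every
$a\in A$. In particular $A$ is a contact submanifold of codimension $4$.

Trivialize $S$ near $a$ and put $z_1=s_1$, $z_2=s_0$. Choose functions
$z_3,\dots,z_n$, vanishing at $a$, whose differentials at $a$ annihilate the
symplectic orthogonal of $\ker L$ and identify $\ker L$ symplectically with
$\C^{n-2}$. Choose $t$ with $t(a)=0$ and $dt=\theta$ at $a$. By Lemma
\ref{linear} these are oriented compatible coordinates. They give condition (2)
of Definition \ref{pencil} for the map
$$ F=s_1/s_0:C-A\to\CP^1. $$

\subsection{The critical curves.}

\begin{lemma}\label{quotient}
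There is $\delta\gtrsim1$ with the following properties.
\begin{enumerate}
\item[(a)] If $s^\lambda(x)=0$ and $|s_0(x)|\leq3\delta$, then
$|\partial s^\lambda(x)|\geq\delta$.
\item[(b)] On $\{|s_0|>\delta\}$ the function $F$ is approximately holomorphic,
and $|\partial F|+|\partial^2F(v,\cdot)|\gtrsim1$ for all unit $v\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $s^\lambda(x)=0$, and put $\mu=|s_0|+|\partial s^\lambda|$ at $x$. By
(T1) we have $|s_1|+\mu\gtrsim1$, so
$|\lambda_1|\lesssim|\lambda_1s_1|+\mu=|\lambda_0s_0|+\mu\leq2\mu$. Therefore
$$ |\partial s_0|\leq(|\lambda_0|+|\lambda_1|)|\partial s_0|
\leq|\partial s^\lambda|+|\lambda_1|\big(|\partial s_1|+|\partial s_0|\big)
\lesssim\mu. $$
Now (T0) gives $\mu\geq4\delta$ for some $\delta\gtrsim1$, which proves (a).

The first claim in (b) follows from the quotient rule. If $s_0(x)\neq0$, choose
$\lambda$ with $s^\lambda(x)=0$. Then $s^\lambda=\lambda_1(F-F(x))s_0$ near $x$,
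and at $x$
\begin{equation}\label{leibniz}
\partial s^\lambda=\lambda_1s_0\,\partial F,\qquad
\partial^2s^\lambda=\lambda_1\big(s_0\,\partial^2F
+\partial s_0\otimes\partial F+\partial F\otimes\partial s_0\big).
\end{equation}
So the second claim follows from (T2).
\end{proof}

Put
$$ K=\{|s_0|\geq2\delta\},\qquad \Delta=\{s_0\neq0,\ \partial F=0\}. $$
By (a) and \eqref{leibniz} we have $|s_0|>3\delta$ on $\Delta$, so $\Delta$ is a
compact subset of $K$. Since $|\nabla s_0|\lesssim1$, the set $K$ contains a
neighbourhood of $\Delta$ of radius $\gtrsim1$, and (b) holds on a neighbourhood
of $K$ of radius $\gtrsim1$.

On $K$ the Hessian $\nabla dF$ is symmetric up to a torsion term $\tO(\eps)$.
Its restriction to $D\times D$ differs negligibly from $\nabla_D\partial F$,
which is complex linear in the second argument. By symmetry it is also complex
linear in the first, up to $\tO(\eps)$. Thus, for unit $u,v\in D$,
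\begin{equation}\label{hessian}
\nabla dF(v,u),\quad(\nabla_v\partial F)(u),\quad\partial^2F(v,u),\quad
\partial^2F(u,v)\quad\text{agree up to }\tO(\eps).
\end{equation}

We shall modify $F$ at the scale
$$ \rho=k^{-1/4}=\eps^{1/2}. $$

\begin{lemma}\label{tube}
The set $\Delta$ is a finite union of disjoint circles transverse to $D$. The
map $(b,v)\mapsto\exp_bv$, for $b\in\Delta$, $v\in D_b$ and $|v|<3\rho$, is a
diffeomorphism onto an open subset of $K$, and its inverse has differential
$\tO(1)$. At the points of $K$ outside the inner tube $\{|v|<\rho\}$ we have
$|\partial F|\gtrsim\rho$.
\end{lemma}

\begin{proof}
Let $x\in K$ be a point where $|\partial F|$ is less than half the lower bound
in (b). In the rescaled chart at $x$, view $\partial F$ as a moderate function
$w$ with values in $\C^n$. By (b) and \eqref{hessian}, Lemma \ref{ift} applies
to $(z,t)\mapsto(w,t)$. In the coordinates $(w,t)$ the set $\Delta$ is the axis
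$w=0$. By the last assertion of Lemma \ref{ift}, either $|w(x)|\gtrsim1$ or this
axis passes at distance $\lesssim|w(x)|$ from $x$. Hence, on all of $K$,
\begin{equation}\label{distance}
|\partial F|\gtrsim\min\{1,d(\cdot,\Delta)\}.
\end{equation}

Now take $x=b\in\Delta$. Within a distance $\gtrsim1$ of $b$, the set $\Delta$
consists of a single arc $b(t)$, moderately parametrized by the coordinate $t$.
It is transverse to $D_b=\ker dt$, which proves the first claim. The map
$(v,t)\mapsto\exp_{b(t)}v$ is moderate. Its differential at the origin is
$(v,t)\mapsto v+t\,b'(0)$, whose inverse is $\tO(1)$ because $dt(b'(0))=1$. By
Lemma \ref{ift} this map is an embedding with moderate inverse on a ball of
radius $\gtrsim1$.

If $\exp_bv=\exp_{b_1}v_1$ with $|v|,|v_1|<3\rho$, then $d(b,b_1)<6\rho$. Both
pairs then lie in that ball, so they coincide. Finally, Lemma \ref{ift} shows
that the inner tube contains a ball of radius $\gtrsim\rho$ about each
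$b\in\Delta$. The last claim now follows from \eqref{distance}.
\end{proof}

\subsection{The pencil.}
Immersions $\Delta\to\C$ whose only multiple points are transverse double points
are dense among smooth maps. Choose one, $\varphi$, at $C^1$ distance at most
$\eps\rho$ from $F|_\Delta$. On the tube of Lemma \ref{tube} define
$$ G(\exp_bv)=\varphi(b)+\tfrac12\,\partial^2F_b(v,v),\qquad
f=F+\chi(|v|/\rho)\,(G-F), $$
and put $f=F$ elsewhere.

\begin{lemma}\label{positive}
On $K-\Delta$ we have $|\db f|<|\partial f|$.
\end{lemma}

\begin{proof}
Let $x=\exp_bv$ be in the tube. Let $\tau:D_b\to D_x$ be parallel transport
along the geodesic, a complex linear isometry. The difference
$d(\exp_b)_v|_{D_b}-\tau$ is smooth in $(b,v)$, independent of $k$, and zero for
$v=0$. So its norm is at most a constant times $|v|_g=\eps|v|$. Since
$|dG|\lesssim1$ by Lemma \ref{tube}, we deduce from \eqref{hessian} that
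\begin{equation}\label{dG}
dG_x\circ\tau=\partial^2F_b(v,\cdot)+\tO(\eps|v|).
\end{equation}
The main term is complex linear, and its norm is $\gtrsim|v|$ by Lemma
\ref{quotient}(b). This proves the lemma on the inner tube, where $f=G$.

Next apply Taylor's formula along the geodesic. We have
$dF_b|_D=\db F_b=\tO(\eps)$ and $|v|^2<9\eps$, so \eqref{hessian} gives
\begin{align*}
F(x)&=F(b)+\tfrac12\,\partial^2F_b(v,v)+\tO(\eps\rho),\\
dF_x\circ\tau&=\partial^2F_b(v,\cdot)+\tO(\eps).
\end{align*}
Hence $G-F=\tO(\eps\rho)$ and, by \eqref{dG}, $d(G-F)|_D=\tO(\eps)$. The cut-off
has differential $\tO(1/\rho)$, so $d(f-F)|_D=\tO(\eps)$ on all of $K$. Outside
the inner tube this gives $|\db f|\lesssim\eps=\rho^2$, while
$|\partial f|\gtrsim\rho$ by Lemma \ref{tube}.
\end{proof}

Fix a large $k$. Near $A$ we have $f=F$, so condition (2) of Definition
\ref{pencil} holds. Near a point of $\Delta$, choose a parametrization $b(t)$
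with $\theta(b'(t))>0$. The quadratic forms $\frac12\partial^2F_{b(t)}(v,v)$ are
non-degenerate by Lemma \ref{quotient}(b) and \eqref{hessian}. Take a complex
basis of $D_{b(0)}$ that is orthonormal for the form at $t=0$. The Gram--Schmidt
process extends it smoothly to orthonormal bases $e_j(t)$ for small $t$. The
chart
$$ (z,t)\mapsto\exp_{b(t)}\Big(\sum z_je_j(t)\Big) $$
is oriented compatible, and in it $f=\varphi(b(t))+\sum z_j^2$. This is
condition (3).

Finally, replace $s_1$ by $fs_0$ on the tube. The fibres of $f$ are then the
zero sets of the sections $s^\lambda$. At every zero outside $\Delta$ we have
$|\db s^\lambda|<|\partial s^\lambda|$. Outside $K$ this follows from Lemma
\ref{quotient}(a). In $K$ it follows from Lemma \ref{positive}, since at such a
zero $\nabla s^\lambda=\lambda_1s_0\,df$ with $\lambda_1\neq0$.

By Lemma \ref{linear}, these zeros are transverse and the fibres are contact.
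In particular $f$ is a submersion outside $\Delta$, which together with
$f|_\Delta=\varphi$ gives condition (1). The same lemma shows that the contact
orientation of a fibre is its orientation as a zero set. Each fibre is thus the
oriented zero set of a section of $S$ that is transverse except at no more than
two points. It therefore represents the dual of $c_1(S)$, which is $\alpha$.
This proves Theorem \ref{main}. \hfill$\Box$

\section{Transversality results.}\label{trans}

We now prove Theorem \ref{generic}.

\subsection{Globalization.}

\begin{lemma}[Local lemma, \cite{EL75}]\label{lll}
Let $\cE_i$ be finitely many events, each of probability at most $q$. Suppose
that each $\cE_i$ is independent of the joint outcome of all the others, apart
from at most $m\geq1$ of them, called its neighbours. If $4mq\leq1$, then with
positive probability no $\cE_i$ occurs.
\end{lemma}

\begin{proof}
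Let $N_I$ be the event that no $\cE_j$ with $j\in I$ occurs. We show by
induction on $|I|$ that $\PP(\cE_i\cap N_I)\leq2q\,\PP(N_I)$ for $i\notin I$.
Remove the neighbours of $i$ from $I$ to get $I'$. The inductive hypothesis,
applied to $I'$ and each $j\in I-I'$ (if there is any), gives
$\PP(N_I)\geq(1-2mq)\PP(N_{I'})\geq\frac12\PP(N_{I'})$. Hence
$$ \PP(\cE_i\cap N_I)\leq\PP(\cE_i\cap N_{I'})\leq q\,\PP(N_{I'})
\leq2q\,\PP(N_I). $$
Adding the indices one at a time, we get $\PP(N_I)\geq(1-2q)^{|I|}>0$.
\end{proof}

\subsection{The random section.}
For $a=(P_0,P_1)\in\cP\oplus\cP$, write
$\sigma_p(a)=(\sigma_p(P_0),\sigma_p(P_1))$. The next estimate is proved in
Section \ref{local}.

\begin{proposition}\label{oneball}
Let $u$ be a moderate section of $S\oplus S$, let $p\in C$ and let $0<\eta<1$.
Choose $a$ uniformly at random in the unit ball of $\cP\oplus\cP$. The
probability that $u+\sigma_p(a)$ fails to be $\eta$-generic at some point of
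$B(p,1)$ is $\lesssim\eta$. The estimate is uniform in $p$ and $\eta$, and
depends on $u$ only through the bounds on $u$ and its derivatives.
\end{proposition}

Let $\Lambda\subset C$ be a maximal set of points at mutual distances at least
$1$. The balls $B(p,1)$, $p\in\Lambda$, cover $C$. Comparing volumes, any ball
of radius $7r$ contains at most $m$ points of $\Lambda$, for some $m\lesssim1$.
Choose the $a_p$, $p\in\Lambda$, independently and uniformly in the unit ball of
$\cP\oplus\cP$, and put
\begin{equation}\label{random}
s=\sum_{p\in\Lambda}\sigma_p(a_p).
\end{equation}
At most $m$ terms are non-zero near any point. So by Lemma \ref{peak}, $s$ is
approximately holomorphic, with bounds that do not depend on the $a_p$.

Let $\cE_p$ be the event that $s$ fails to be $\eta$-generic somewhere on
$B(p,1)$. Conditioning on all the coefficients except $a_p$ and applying
Proposition \ref{oneball}, we get $\PP(\cE_p)\leq r^N\eta$ for a fixed $N$. The
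event $\cE_p$ is determined by the coefficients at points within distance $3r+1$
of $p$. It is therefore independent of the family of all $\cE_{p'}$ with
$d(p,p')>7r$, and it has at most $m$ neighbours. Take
$$ \eta=\frac1{4mr^N}\gtrsim1. $$
By Lemma \ref{lll}, some choice of the coefficients avoids every $\cE_p$. This
proves Theorem \ref{generic}. \hfill$\Box$

\section{Local results.}\label{local}

We work in the rescaled chart at $p$, on the ball $Y=\{|(z,t)|\leq2\}$, which
contains $B(p,1)$. We identify $D$ with $\C^n$ over $Y$.

\begin{lemma}\label{jets}
For $x\in Y$ and a unit vector $v\in\C^n$, the linear map
$$ \cP\to\C\oplus\C^n\oplus\C^n,\qquad
P\mapsto\big(\sigma,\ \partial\sigma,\ \partial^2\sigma(v,\cdot)\big)(x),
\quad\text{where }\sigma=\sigma_p(P), $$
has a right inverse of uniformly bounded norm.
\end{lemma}

\begin{proof}
Consider first the flat model, with $x=(z_0,t_0)$. Let $\ell$ be a linear form
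and $Q$ a symmetric bilinear form on $\C^n$. Up to the value of the Gaussian at
$x$, the polynomials $1$, $\ell(z-z_0)$ and $\frac12Q(z-z_0,z-z_0)$ have images
$$ (1,*,*),\qquad(0,\ell,*),\qquad(0,0,Q(v,\cdot)). $$
Every linear form equals $Q(v,\cdot)$ for some $Q$, so the map is onto. As
$(x,v)$ ranges over a compact set, there are uniformly bounded right inverses.
The actual map differs from that of the flat model by $\tO(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneball}]
Put $s=u+\sigma_p(a)$. Condition (T$j$) reads $|\Phi_j|\geq\eta$, where $\Phi_j$
is given in the table below and its norm is the sum of the norms of its entries.
This norm does not change when $\lambda$ or $v$ is multiplied by a unit complex
number. So it is a function on the compact manifold $Y_j$, of real dimension
$d_j$.
$$
\begin{array}{c|c|c|c|c}
j&\Phi_j&Y_j&d_j&\text{values in}\\ \hline
0&(s_0,\partial s_0)&Y&2n+1&\C^{n+1}\\
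1&(s,\partial s^\lambda)&Y\times\CP^1&2n+3&\C^{n+2}\\
2&(s^\lambda,\partial s^\lambda,\partial^2s^\lambda(v,\cdot))
&Y\times\CP^1\times\CP^{n-1}&4n+1&\C^{2n+1}
\end{array}
$$
In each row the space of values has real dimension $d_j+1$.

Fix $x$, $\lambda$ and $v$. Then $\Phi_j$ is an affine function of $a$, and its
linear part has a uniformly bounded right inverse. This follows from Lemma
\ref{jets}, since for $j=1,2$ a unitary change of basis in $\C^2$ makes
$\lambda=(1,0)$. So each $(d_j+1)$-plane orthogonal to the kernel meets
$\{a:|\Phi_j|\leq h\}$ in a set of diameter $\lesssim h$. By Fubini's theorem,
\begin{equation}\label{point}
\PP\big(|\Phi_j|\leq h\big)\lesssim h^{d_j+1}\qquad\text{for all }h>0.
\end{equation}

Since $s$ is moderate, $|\Phi_j|$ has a Lipschitz constant $\kappa\lesssim1$ on
$Y_j$ that does not depend on $a$. Choose an $\eta$-dense subset of $Y_j$ with
$\lesssim\eta^{-d_j}$ points. If $|\Phi_j|<\eta$ somewhere, then
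$|\Phi_j|\leq(1+\kappa)\eta$ at one of these points. By \eqref{point}, this has
probability $\lesssim\eta^{-d_j}\eta^{d_j+1}=\eta$. Summing over $j=0,1,2$ ends
the proof.
\end{proof}

\section{The non-exact case.}\label{nonexact}

We first explain why the statement has to change.

\begin{proposition}\label{obstruction}
If $(C,D)$ has a contact pencil with contact fibres, then it is exact.
\end{proposition}

\begin{proof}
Let $x\notin A\cup\Delta$. The subspace $D_x\cap\ker df$ is symplectic of
codimension $2$ in $D_x$. Its symplectic orthogonal is mapped isomorphically by
$df$ onto a tangent plane of $\CP^1$, and so it is oriented. Call a local
contact form $\theta$ positive if $d\theta$ is positive on this oriented plane.
Since $d(h\theta)|_D=h\,d\theta|_D$, this rule coorients $D$ outside
$A\cup\Delta$. That set has codimension at least $2$, so every loop can be moved
off it. Hence $TC/D$ is trivial.
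\end{proof}

Asking only for contact regular fibres would not save the untwisted statement.
On $\R^3/\Z^3$ take $D=\ker(\cos\pi z\,dx+\sin\pi z\,dy)$. Along a closed
transverse curve $TC/D$ is trivial, so the curve winds an even number of times
in the $z$ direction. Thus no transverse link represents the class of the
$z$-circle, even over $\R$.

\begin{proof}[Proof of Theorem \ref{twisted}]
We run the construction on $\hat C$ with symmetric data.

\emph{The data.} Take a contact form $\theta'$ defining the tautological
coorientation, and put $\theta=\theta'-\iota^*\theta'$. Then
$\iota^*\theta=-\theta$. The polar decomposition of $d\theta|_D$ with respect to
an invariant metric gives a compatible $J$ with $\iota_*J=-J\iota_*$. The metric
$g$ is then invariant, and we make the connection on $D$ invariant by averaging.

Let $\cF$ be the sheaf on $C$ of smooth complex functions $h$ on $\hat C$ with
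$h\circ\iota=\bar h$, and let $\cF^*$ consist of those without zeros. The
exponential $\cF\to\cF^*$ is onto with kernel $\Z_D$, and $\cF$ is fine. Hence
$H^1(C;\cF^*)\cong H^2(C;\Z_D)$. So $\beta$ defines a line bundle $S$ on
$\hat C$ with an antilinear involution covering $\iota$, and $c_1(S)$ is the
pull-back of $\beta$. By averaging, we choose its metric and $\nabla^S$
invariant. Then $\nabla=\nabla^S-ik\theta$ is invariant too, because both $i$
and $\theta$ change sign. As $J$ also changes sign, the induced involution
$u\mapsto u^\dagger$ on sections commutes with $\partial$ and $\db$.

\emph{The section.} Replace \eqref{random} by the invariant section
$$ s=\sum_{p\in\Lambda}\big(\sigma_p(a_p)+\sigma_p(a_p)^\dagger\big). $$
The distance from $p$ to $\iota p$ is at least a constant times $k^{1/2}$. So
$\sigma_p(a_p)^\dagger$ vanishes near $B(p,1)$, and Proposition \ref{oneball}
bounds $\PP(\cE_p)$ as before. The neighbours of $\cE_p$ are now indexed by
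points within distance $7r$ of $p$ or of $\iota p$, so there are at most $2m$ of
them. Lemma \ref{lll} gives Theorem \ref{generic} with $s^\dagger=s$.

\emph{The corrections.} The involution changes the sign of both $\Pi$ and $iH$,
so it preserves $M$. The corrected section is thus invariant. Hence
$F\circ\iota=\bar F$, and $A$, $\Delta$ and the tube are invariant. The formulas
for $G$ and $f$ give $f\circ\iota=\bar f$, provided that
$\varphi\circ\iota=\bar\varphi$.

It remains to find $\varphi$ with this symmetry. Since $\iota$ acts freely, the
jets of a symmetric map can be varied independently at points of distinct
orbits. By general position, $F|_\Delta$ is therefore approximated by symmetric
immersions for which branches from distinct orbits cross transversally and no
three distinct orbits share a value. The remaining coincidences
$\varphi(b)=\varphi(\iota b)$ occur where $\varphi(b)$ is real. In general
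position this happens on finitely many orbits, with distinct values, and with
$\varphi'(b)$ neither real nor purely imaginary. The two conjugate branches then
form a transverse double point. The rest of Section \ref{proof} applies
unchanged.
\end{proof}

On $C$ itself, the sets $A$ and $\Delta$ descend to a contact submanifold and a
transverse link. The map $f$ descends to a section, with the same local models,
of the flat $\CP^1$-bundle whose monodromy is complex conjugation. The regular
fibres over $\R\cup\{\infty\}$ descend to contact submanifolds of $C$.

\end{document}
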